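\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\At}{A_{\theta}}
\newcommand{\Ats}{A_{\theta}^{\infty}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{H^2_{\mathrm{sa}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{A Kazdan--Warner theorem for the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the prescribed scalar curvature problem for the noncommutative two torus $\At$, for every irrational $\theta\in(0,1)$ and every translation invariant complex structure. A nonzero smooth selfadjoint element is the scalar curvature of a Weyl factor if and only if its trace is negative and its spectrum contains a positive number. Here the scalar curvature is the Connes--Moscovici curvature density divided symmetrically by the volume element. We also prove a Moser--Trudinger inequality for the determinant of the Laplacian. Its sharp constant is $1/(2\max(\theta,1-\theta))$, in place of the classical $1/3$, and is determined by the Chern numbers of projections. The same estimates give existence theorems for Weyl factors with prescribed Riemann--Roch density, and for prescribed curvature on nontrivial bundles.
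\end{abstract}

\tableofcontents

\section{Introduction}

Consider a flat two torus $M$ with area form $dA$ and nonnegative Laplacian $\triangle$. The conformal metric with area form $e^u dA$ has Gaussian curvature $\frac12e^{-u}\triangle u$. By the Gauss--Bonnet theorem this function either vanishes identically or changes sign. Kazdan and Warner \cite{KW}, following work of Berger \cite{Be}, determined exactly which smooth functions $\kappa$ occur. They are $\kappa=0$ and the functions with
\begin{equation}\label{classical}
\int_M\kappa\,dA<0<\max\kappa .
\end{equation}
The analytic basis of their theorem is the exponential integrability of functions of finite energy. With a bar denoting the mean value, the Moser--Trudinger inequality \cite{Mo,Fo} says that
\begin{equation}\label{classicalMT}
\alpha\big(\log\overline{e^u}-\overline u\big)\le\frac1{48\pi}\int_M|\nabla u|^2dA+C
\end{equation}
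holds for all $u$ precisely when $\alpha\le1/3$. The integral is normalized so that it gives the change of $\log(\text{area})-\log\det\triangle$ under the conformal change \cite{OPS}.

We establish both results for the noncommutative two torus $\At$, where $\theta\in(0,1)$ is irrational. A metric in a given conformal class is described by a positive invertible $k\in\Ats$, and its volume element is $k^{-2}=e^u$. Its \emph{scalar curvature} is the selfadjoint element $S(k)\in\Ats$ defined by
\begin{equation}\label{defS}
\Tr\big(a\,e^{-tk\triangle k}\big)=t^{-1}\,\tau_0\Big(a\,k^{-1}\big(1+tS(k)\big)k^{-1}\Big)+O(t)\qquad(t\to0^+)
\end{equation}
for all $a\in\Ats$, where $\tau_0$ is the normalized trace. On an ordinary torus $S(k)$ is one sixth of the scalar curvature. It is also the gradient of the determinant functional with respect to the volume element, so the ordering in (\ref{defS}) is the one that the variational principle selects. Our main result, Theorem \ref{KWthm}, is that a selfadjoint $\kappa\in\Ats$ has the form $S(k)$ if and only if
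\[
\kappa=0\qquad\text{or}\qquad\tau_0(\kappa)<0<\max\operatorname{Sp}(\kappa).
\]
There is no smallness or commutativity assumption on $\kappa$, and no Diophantine condition on $\theta$.

While this answer matches (\ref{classical}), the inequality behind it differs from (\ref{classicalMT}). Theorem \ref{MT} shows that the supremum of the admissible constants $\alpha$ is
\[
\alpha_\theta=\frac1{2\max(\theta,1-\theta)} .
\]
The extremal configurations are large multiples of projections of Chern number $\pm1$, rather than concentrating functions. In Theorem \ref{density} we prove that every selfadjoint $\kappa$ with $\tau_0(\kappa)=0$ and $\tau_0(|\kappa|)<2$ is the Riemann--Roch density of some Weyl factor. Theorem \ref{bundle} treats the curvature of Heisenberg modules, and gives a necessary and sufficient condition when the slope lies between $0$ and $2\alpha_\theta$.

The curved geometry of $\At$ goes back to the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT}, extended in \cite{FK}. The curvature densities were computed by Connes and Moscovici \cite{CM} and by Fathizadeh and Khalkhali \cite{FK2}. These densities correspond to the curvature form, whereas $S(k)$ corresponds to the curvature function. Khalkhali and Moatadelro \cite{KM} identified them with the local terms of the Riemann--Roch formula, and Lesch and Moscovici \cite{LM,LM2} extended the computation to Heisenberg modules. The global result closest to ours is the theorem in \cite{CM} that the flat metric maximizes the determinant for fixed volume. Nonlinear elliptic equations on $\At$, including one of Liouville type, were studied by Rosenberg \cite{Ro}; see \cite{YY} for recent work on semilinear heat equations. The Liouville type equation of \cite{Ro} is semilinear, and is not the curvature equation.

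The equation $S(k)=\kappa$ is quasilinear, with terms of critical growth in the gradient, and its energy grows only linearly along multiples of a projection. We keep the variational scheme of \cite{KW} and supply new estimates for it. Several classical ideas are adapted along the way: De Giorgi's iteration, the approximation of finite energy maps of Schoen and Uhlenbeck \cite{SU}, and the passage to a limiting projection of Uhlenbeck and Yau \cite{UY}.

\section{Weyl factors and their curvature}

Fix an irrational $\theta\in(0,1)$. The simple $C^*$-algebra $\At$ is generated by unitaries with $VU=e^{2\pi i\theta}UV$, and $\Ats$ consists of the series $x=\sum x_{m,n}U^mV^n$ with rapidly decreasing coefficients. The trace $\tau_0(x)=x_{0,0}$ is faithful. We write $L^p$ for its noncommutative Lebesgue spaces, $L^\infty$ being the von Neumann algebra. The operator norm is $\|x\|$, and $\langle x,y\rangle=\tau_0(y^*x)$.

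Let $\delta_1,\delta_2$ be the derivations that multiply $U^mV^n$ by $m$ and by $n$. They generate the action of $\mathbb T^2$ on $\At$. For $\tau=\tau_1+i\tau_2$ with $\tau_2>0$ put
\[
\del=\sqrt{\pi/\tau_2}\,(\delta_1+\bar\tau\delta_2),\qquad
\del^*=\sqrt{\pi/\tau_2}\,(\delta_1+\tau\delta_2),\qquad\triangle=\del^*\del .
\]
The scalar factor gives $\Tr e^{-t\triangle}\sim1/t$, and does not affect constant terms of heat expansions. The derivations $D_1=\frac i2(\del^*+\del)$ and $D_2=\frac12(\del^*-\del)$ commute with the involution, and $\triangle=-D_1^2-D_2^2$. We set $\|\nabla x\|_2^2=\sum_j\|D_jx\|_2^2$. The operator $P_t=e^{-t\triangle}$ is an average of the automorphisms of the torus action.

Let $H^r$ be the Sobolev space with norm $\|(1+\triangle)^{r/2}x\|_2$, and let $\Hs$ be the selfadjoint part of $H^2$. The inclusion $H^r\subset H^{r'}$ is compact for $r>r'$. The Hausdorff--Young inequality gives
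\begin{equation}\label{sob}
H^r\subset L^p\quad(2\le p<\infty,\ r>1-2/p),\qquad H^r\subset\At\quad(r>1).
\end{equation}
All constants may depend on $\theta$ and $\tau$.

A \emph{Weyl factor} is a positive invertible $k\in\Ats$, and we always write $\rho=k^{-2}=e^u$. Up to anti-unitary equivalence, the two Dolbeault Laplacians are $\Delta_0=k\triangle k$ and $\Delta_1=\del^*k^2\del$. By \cite{CM,FK2} there are selfadjoint $\K_0,\K_1\in\Ats$ with
\[
\Tr(a\,e^{-t\Delta_i})=t^{-1}\tau_0(a\rho)+\tau_0(a\K_i)+O(t),\qquad a\in\Ats .
\]
To compute $\K_i$, one expands the symbol of $(\Delta_i+z)^{-1}$ in Connes' calculus \cite{C}, with $z$ counted as of order two. Then $\K_i$ is the integral over $\xi\in\R^2$ of the term of order $-4$, at $z=1$. The scalar curvature and the \emph{Riemann--Roch density} are
\[
S(k)=k\K_0k,\qquad\mathcal R^\gamma=\K_0-\K_1 .
\]
By \cite{KM} they do not change when a complex constant is added to $\del$.

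\subsection{Functional calculus}

We recall the calculus of multiple operator integrals; see \cite{L,NSZ}. Let $u=u^*$ be bounded and let $\phi$ be a smooth function on $\R^{n+1}$. After cutting $\phi$ off outside a large cube, write $\phi(a)=\int\hat\phi(\xi)e^{i\xi\cdot a}d\xi$ and set
\[
T_\phi(x_1,\dots,x_n)=\int\hat\phi(\xi)\,e^{i\xi_0u}x_1e^{i\xi_1u}\cdots x_ne^{i\xi_nu}\,d\xi .
\]
This does not depend on the cutoff. H\"older's inequality gives
\begin{equation}\label{holder}
\|T_\phi(x_1,\dots,x_n)\|_p\le C\prod_i\|x_i\|_{p_i},\qquad\frac1p=\sum_i\frac1{p_i}\le1,
\end{equation}
where $C$ depends only on $\phi$ and on a bound for $\|u\|$. As a multilinear map, $T_\phi$ depends smoothly on $u$ in the operator norm. If $\phi$ is a function of one variable, with divided differences $\phi^{[1]}(a,b)=\frac{\phi(a)-\phi(b)}{a-b}$ and $\phi^{[2]}$, then
\begin{equation}\label{chain}
D_j\phi(u)=T_{\phi^{[1]}}(D_ju),\qquad
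\triangle\phi(u)=T_{\phi^{[1]}}(\triangle u)-2\sum_jT_{\phi^{[2]}}(D_ju,D_ju).
\end{equation}
More generally, $D_jT_\phi(x_1,\dots,x_n)$ is a sum of expressions of the same kind, in which either one $x_i$ is differentiated or a new entry $D_ju$ is inserted. These rules extend to Sobolev spaces by approximation. In particular $\phi(u)\in H^2$ for $u\in\Hs$.

For $n=1$, the operator $T_\phi$ on $L^2$ is the function $\phi$ of the commuting operators of left and right multiplication by $u$. So each $u\in\Hs$ determines a positive measure $\sigma$ on $\R^2$, of mass $\|\nabla u\|_2^2$, by
\[
\int v\,d\sigma=\sum_j\langle T_vD_ju,D_ju\rangle .
\]
By (\ref{chain}) we have $\|\nabla\phi(u)\|_2^2=\int(\phi^{[1]})^2d\sigma$ for real $\phi$. The coordinates on $\R^2$ are $(a,b)$, and a function of $s$ is regarded as a function on $\R^2$ through $s=a-b$.

\subsection{The computation of the curvature}

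We need the formulas of \cite{CM,FK2} in a form that displays their sign properties.

\begin{lemma}\label{formula}
With $G=(\rho+\lambda)^{-1}$, one has
\[
S(k)=-\int_0^\infty\lambda\,G\triangle(G)G\,d\lambda,\qquad
k\K_0k^{-1}-\K_1=-\del^*\int_0^\infty\lambda\,G\del(G)\,d\lambda .
\]
\end{lemma}

\begin{proof}
Put $B=(\triangle+z\rho)^{-1}$, so that $(\Delta_0+z)^{-1}=k^{-1}Bk^{-1}$. Composition on the right with an element of $\Ats$ multiplies a symbol by that element, up to $\xi$-derivatives, which integrate to zero. Hence $S(k)=\int b_2\,d\xi$, where $b_0+b_1+b_2+\cdots$ is the symbol of $B$ at $z=1$.

Let $\zeta$ be the symbol of $\del$, and put $\lambda=|\zeta|^2$ and $X=\zeta\del^*+\bar\zeta\del$. The measure $d\xi$ is $d\lambda$ times the normalized angular measure. Solving $(\lambda+\rho+X+\triangle)b=1$ order by order gives
\[
b_0=G,\qquad b_1=-GX(G),\qquad b_2=-G\triangle(G)+GX\big(GX(G)\big).
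\]
Now $\del^*(G\del G)+\del(G\del^*G)=\triangle(G^2)+G\triangle(G)-\triangle(G)G$ and $dG/d\lambda=-G^2$. The angular mean of $b_2$ is therefore
\[
-\frac d{d\lambda}\big(\lambda\,G\triangle(G)\big)-\lambda\,G\triangle(G)G,
\]
and the first formula follows. For the second, we have
\[
zk(\Delta_0+z)^{-1}k^{-1}=1-B\del\del^*,\qquad z(\Delta_1+z)^{-1}=1-\del^*B\del .
\]
The difference is $[\del^*,B\del]$. The term of order $-2$ in its symbol is $\del^*(\zeta b_1)$, and the angular mean of $\zeta b_1$ is $-\lambda G\del(G)$.
\end{proof}

\subsection{The determinant functional}

For $\mu\in\R$ let $f_\mu(a)=(1+e^{\mu-a})^{-1}$. Then $f_\mu(u)=1-\lambda G$ with $\lambda=e^\mu$. Elementary integrations give
\begin{equation}\label{fermi}
\int_\R\big(f_\mu(a)-f_\mu(a)^2\big)d\mu=1,\qquad
\int_\R\big(f_\mu(a)^n-f_\mu(b)^n\big)d\mu=a-b\quad(n=1,2),
\end{equation}
\begin{equation}\label{psi}
\int_\R\big(f_\mu(a)-f_\mu(b)\big)^2d\mu=\psi(s):=s\coth(s/2)-2 .
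\end{equation}
Note that $0\le\psi(s)\le|s|$ and $\psi'(s)=(\sinh s-s)/(\cosh s-1)$. The functions
\[
K(s)=\frac{\psi(s)}{s^2},\qquad L(s)=\frac{\psi'(s)}{2s}
\]
are smooth, even and positive. They satisfy
\begin{equation}\label{KL}
\frac{C^{-1}}{1+|s|}\le\frac{K(s)}2\le L(s)\le\frac C{1+|s|},
\end{equation}
where the middle inequality follows from $s\psi'-\psi=2-s^2/(2\sinh^2(s/2))\ge0$. Define
\begin{equation}\label{E}
E(u)=\frac12\int K\,d\sigma=\frac12\int_\R\|\nabla f_\mu(u)\|_2^2\,d\mu=\frac12\int_0^\infty\lambda\|\nabla G\|_2^2\,d\lambda .
\end{equation}
In this notation the anomaly formula of \cite{CM} reads
\[
\log\det(k\triangle k)=\log\det\triangle+\log\tau_0(e^u)-E(u),
\]
so $E$ is the counterpart of the integral in (\ref{classicalMT}).

The functional $E$ is even and is unchanged when a constant is added to $u$. It is of class $C^1$ on $\Hs$, and continuous for the $H^{7/4}$ norm. By (\ref{chain}) and (\ref{E}), its $L^2$ gradient is
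\begin{equation}\label{grad}
E'(u)=\int_\R T_{f_\mu^{[1]}}\big(\triangle f_\mu(u)\big)d\mu=T_K(\triangle u)+\sum_jT_H(D_ju,D_ju)
\end{equation}
for a smooth function $H$ of three variables. Denote the derivative of the exponential map at $u$ by
\[
W_u(x)=\int_0^1e^{tu}xe^{(1-t)u}dt=T_{\exp^{[1]}}(x).
\]
It is selfadjoint and invertible on $L^2$. Moreover $W_u(\phi(u))=e^u\phi(u)$, and $\|W_u(x)\|_2\le\|x\|\,\|e^u\|_2$ by H\"older's inequality.

\begin{lemma}\label{flux}
For every Weyl factor, $E'(u)=W_u(S(k))$. For $u\in\Hs$ and smooth real $\phi$,
\[
\langle E'(u),\phi(u)\rangle=\int L\,\phi^{[1]}\,d\sigma .
\]
In particular $\tau_0(E'(u))=0$.
\end{lemma}

\begin{proof}
Under a variation of $u$ we have $\dot\rho=W_u(\dot u)$ and $\dot G=-G\dot\rho G$. The last expression in (\ref{E}) and Lemma \ref{formula} give $\dot E=\tau_0(\dot\rho\,S(k))$, which is the first assertion. By (\ref{psi}) and the middle expression in (\ref{E}),
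\[
E(u+\ve\phi(u))=\frac12\int s^{-2}\,\psi\big(s(1+\ve\phi^{[1]})\big)\,d\sigma .
\]
Differentiating at $\ve=0$ gives the second.
\end{proof}

\section{Sobolev inequalities and projections in the irrational rotation algebra}

The irrationality of $\theta$ has two consequences that we need. The constant in the critical Sobolev inequality can be made arbitrarily small, and every nontrivial projection carries a definite amount of energy.

\subsection{The critical Sobolev inequality}

Let $\Pi_N$ be the orthogonal projection of $L^2$ onto the span of the $U^mV^n$ with $|m|,|n|\le N$.

\begin{lemma}\label{lady}
For every $\ve>0$ there is $C_\ve$ such that, for all $x\in H^1$,
\[
\|x\|_4^2\le\ve\|x\|_2\|\nabla x\|_2+C_\ve\|x\|_2^2 .
\]
\end{lemma}

\begin{proof}
We first find numbers $\beta_N\to0$ such that $\|x\|\le\beta_NN\|x\|_2$ on the range of $\Pi_N$. Write such an element as $x=\sum_{|n|\le N}g_n(U)V^n$. The representation on $\ell^2(\Z)$ with $Ue_j=e^{2\pi ij\theta}e_j$ and $Ve_j=e_{j-1}$ is faithful, and in it $x$ has the entry $g_n(e^{2\pi ij\theta})$ in position $(j,j+n)$. Divide $\Z$ into intervals $I$ of length $N$. The rows in $I$ involve only the columns in $I$ and its two neighbours. Bounding each block of rows by its Hilbert--Schmidt norm, we get
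\[
\|x\|^2\le3\sup_I\sum_n\sum_{j\in I}|g_n(e^{2\pi ij\theta})|^2 .
\]
The large sieve inequality \cite{MV} states that $\sum_j|g(e^{2\pi it_j})|^2\le(2N+1+d^{-1})\|g\|_2^2$, if $g$ has frequencies in $[-N,N]$ and the $t_j$ are $d$-separated modulo one. Any $q$ consecutive multiples of $\theta$ are $d_q$-separated, with $d_q>0$. Thus
\[
\|x\|^2\le3(N/q+1)(2N+1+d_q^{-1})\|x\|_2^2 .
\]
The best constants therefore satisfy $\limsup\beta_N^2\le6/q$ for every $q$.

Now let $x\in H^1$ and $x_j=(\Pi_{2^j}-\Pi_{2^{j-1}})x$. Choose $j_0$ with $\beta_{2^j}\le\ve$ for $j>j_0$. For these $j$,
\[
\|x_j\|_4\le\|x_j\|^{1/2}\|x_j\|_2^{1/2}\le\ve^{1/2}2^{j/2}\min\big(\|x\|_2,\,C2^{-j}\|\nabla x\|_2\big).
\]
The sum over $j>j_0$ is at most $C(\ve\|x\|_2\|\nabla x\|_2)^{1/2}$, while $\|\Pi_{2^{j_0}}x\|_4\le C_\ve\|x\|_2$. Since $\ve$ is arbitrary, the lemma follows.
\end{proof}

Combining the lemma with $\|x\|_2^3\le\|x\|_1\|x\|_4^2$ gives Nash's inequality
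\begin{equation}\label{nash}
\|x\|_2^2\le C\|x\|_1\|x\|_{H^1}.
\end{equation}
If $x=px$ for a projection $p\in L^\infty$, then $\|x\|_2^2\le\tau_0(p)^{1/2}\|x\|_4^2$. When $\tau_0(p)$ is small, the last term in the lemma can be absorbed. Hence for each $\ve>0$ there is $\eta(\ve)\in(0,1)$ such that
\begin{equation}\label{FKr}
\|x\|_2^2\le\ve\,\tau_0(p)\|\nabla x\|_2^2\qquad\text{if }x=px\text{ and }\tau_0(p)\le\eta(\ve).
\end{equation}

\subsection{Projections of finite energy}

For a projection $p\in\Ats$, the Chern number $c_1(p)=2\pi i\,\tau_0(p[\delta_1p,\delta_2p])$ is an integer, and $\tau_0(p)\in\Z\pm c_1(p)\theta$ \cite{C,PV,Ri}. The first step of the next proof is the known Belavin--Polyakov bound \cite{DKL}.

\begin{lemma}\label{proj}
Every projection $p\in L^\infty\cap H^1$ other than $0$ and $1$ satisfies
\[
\|\nabla p\|_2^2\ge\max\big(1,\,2\alpha_\theta\,\tau_0(p)\big).
\]
\end{lemma}

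\begin{proof}
Suppose first that $p$ is smooth. Then $D_jp=x_j+x_j^*$ with $x_j=p(D_jp)(1-p)$, and
\[
|c_1(p)|=2|\tau_0(x_1x_2^*-x_2x_1^*)|\le2\|x_1\|_2^2+2\|x_2\|_2^2=\|\nabla p\|_2^2 .
\]
Since $0<\tau_0(p)<1$, we have $c_1(p)\ne0$. If $|c_1(p)|=1$, then $\tau_0(p)$ is $\theta$ or $1-\theta$, so $2\alpha_\theta\tau_0(p)\le1$. Otherwise $|c_1(p)|\ge2>2\alpha_\theta$.

It remains to approximate a general $p$ in $H^1$ by smooth projections. For smooth $x=x^*$, differentiating $P_{t-r}((P_rx)^2)$ in $r$ and using the Kadison--Schwarz inequality gives
\[
P_t(x^2)-(P_tx)^2=2\sum_j\int_0^tP_{t-r}\big((P_rD_jx)^2\big)dr\le2t\,P_t\Big(\sum_j(D_jx)^2\Big).
\]
The inequality extends to $H^1$ by continuity. So $y_t=P_tp\in\Ats$ satisfies $0\le y_t-y_t^2\le2tP_tz$, where $z=\sum_j(D_jp)^2\in L^1$. The Fourier coefficients of $z$ tend to zero and $\Tr P_t\sim1/t$. Summing the Fourier series of $P_tz$ thus gives $t\|P_tz\|\to0$ as $t\to0$.

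Take a smooth real $\phi$ equal to $0$ near $0$ and to $1$ near $1$. For small $t$ the element $q_t=\phi(y_t)$ is a smooth projection, and $\|q_t-y_t\|\to0$. Hence $q_t\to p$ in $L^2$. Left and right multiplication by $y_t$ converge strongly on $L^2$, and therefore so do the operators $T_{\phi^{[1]}}$ formed with $y_t$. It follows that $D_jq_t=T_{\phi^{[1]}}(P_tD_jp)$ converges in $L^2$, so $q_t\to p$ in $H^1$.
\end{proof}

An inequality for projections extends to all elements between $0$ and $1$, at the cost of an error term.

\begin{lemma}\label{relax}
Let $v=v^*\in\At$ satisfy $\tau_0(vp)<\|\nabla p\|_2^2$ for all projections $p\in L^\infty\cap H^1$ other than $0$ and $1$. For each $\eta>0$ there is $C$ such that
\[
\tau_0(vx)\le\|\nabla x\|_2^2+C\tau_0(x-x^2)
\]
for all $x\in H^1$ with $0\le x\le1$ and $\tau_0(x)\le1-\eta$.
\end{lemma}

\begin{proof}
Otherwise there are such elements $x_n$ with
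\begin{equation}\label{contra}
\|\nabla x_n\|_2^2+n\,\tau_0(x_n-x_n^2)<\tau_0(vx_n)\le\|v\|\,\tau_0(x_n).
\end{equation}
A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $p$ with $0\le p\le1$ and $\tau_0(p-p^2)=0$. Thus $p$ is a projection, $p\ne1$, and $\|\nabla p\|_2^2\le\tau_0(vp)$. The hypothesis forces $p=0$. By (\ref{contra}), $x_n\to0$ in $H^1$, and then (\ref{nash}) gives $\tau_0(x_n^2)\le\frac12\tau_0(x_n)$ for large $n$. This contradicts (\ref{contra}) once $n\ge2\|v\|$.
\end{proof}

\section{The sharp Moser--Trudinger inequality}

For $u\in\Hs$ let $\nu(t)=\tau_0(1_{(t,\infty)}(u))$. Fix a smooth function $g$ with $0\le g'\le2$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\begin{lemma}\label{tail}
For every $\ve>0$ there is $\eta\in(0,1)$ such that, whenever $\nu(t)\le\eta$ and $q>0$,
\[
\tau_0(e^{qu})\le e^{qt}\Big(1+\exp\big(q+\ve e^qE(u)\big)\Big).
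\]
\end{lemma}

\begin{proof}
Put $x_i=g(u-t-i)$ for $i\ge0$. We have
\[
\sum_i\big(g(a-t-i)-g(b-t-i)\big)^2\le2|s|\min(1,2|s|).
\]
By (\ref{KL}) it follows that $\sum_i\|\nabla x_i\|_2^2\le C_0E(u)$, with an absolute constant $C_0$. Take $\eta=\eta(\ve/C_0)$ in (\ref{FKr}). Then
\[
\nu(t+i+1)\le\|x_i\|_2^2\le\frac\ve{C_0}\,\nu(t+i)\|\nabla x_i\|_2^2 .
\]
Multiply these inequalities for $0\le i<j$ and compare the geometric and arithmetic means. As $j!\le j^j$, we obtain $\nu(t+j)\le(\ve E(u))^j/j!$. Finally,
\[
\tau_0(e^{qu})\le e^{qt}+\sum_{j\ge0}e^{q(t+j+1)}\nu(t+j).\qedhere
\]
\end{proof}

\begin{theorem}\label{MT}
For $0<\alpha<\alpha_\theta$ there is a constant $C$ such that
\[
\alpha\big(\log\tau_0(e^u)-\tau_0(u)\big)\le E(u)+C\qquad\text{for all }u\in\Hs .
\]
For $\alpha>\alpha_\theta$ there is no such constant, even for smooth $u$. Moreover, $\|e^u\|_2$ and $\|e^{-u}\|_2$ are bounded in terms of $E(u)+|\tau_0(u)|$.
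\end{theorem}

\begin{proof}
Choose $\beta\in(\alpha,\alpha_\theta)$ and $\ve>0$ with $1/\beta+e\ve\le1/\alpha$. Take $\eta$ from Lemma \ref{tail}, and let $t$ be the least number with $\nu(t)\le\eta$. Then $\tau_0(1_{[t,\infty)}(u))\ge\eta$, so $\tau_0(f_\mu(u))\ge\eta/2$ for $\mu\le t$.

By Lemma \ref{proj}, the scalar $v=2\beta$ satisfies the hypothesis of Lemma \ref{relax}. Apply that lemma to $x=1-f_\mu(u)$ and integrate over $\mu\le t$. We have
\[
\int_{-\infty}^t\big(1-f_\mu(a)\big)d\mu=\log(1+e^{t-a})\ge t-a,
\]
and by (\ref{fermi}) the error term contributes at most a constant. Hence
\[
\beta\big(t-\tau_0(u)\big)\le E(u)+C .
\]
Lemma \ref{tail} with $q=1$ now gives the inequality. With $q=2$, applied to $u$ and to $-u$, it gives the last assertion.

For sharpness we use the Gaussian instantons. There is a projection in $\Ats$ of trace $\theta$ for which the Belavin--Polyakov bound is an equality, $\|\nabla p\|_2^2=|c_1(p)|=1$. It is constructed in \cite{DKL}, following \cite{Bo}, from the Gaussian in $\mathcal S(\R)$ determined by $\tau$. The construction requires the algebra valued square norm of this Gaussian to be invertible. That is a Gabor frame condition \cite{DLL}, and it holds for every Gaussian and every lattice of covolume $\theta<1$ by \cite{Ly,SW}. Replacing $p$ by $1-p$ if necessary, we have $\tau_0(p)=\min(\theta,1-\theta)$. For $u=rp$ with $r>0$,
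\[
E(u)=\frac{\psi(r)}2\le\frac r2,\qquad\log\tau_0(e^u)-\tau_0(u)\ge\frac r{2\alpha_\theta}+\log\tau_0(p).
\]
Letting $r\to\infty$ rules out $\alpha>\alpha_\theta$.
\end{proof}

\section{Existence of smooth critical points}

A bound for $E(u)$ does not directly control $\|u\|$, and without such control the equation is not uniformly elliptic. We first prove the estimates that overcome this. Two of them assume only one-sided inequalities, so that they apply to constrained minimizers.

\subsection{A priori estimates}

\begin{lemma}\label{sup}
Let $u\in\Hs$ satisfy $E(u)+|\tau_0(u)|\le B$. Suppose that
\[
\langle E'(u),\phi(u)\rangle\le B\|\phi(u)\|_2
\]
for all smooth nondecreasing $\phi$ with $\phi(0)=0$. Then $\|u\|\le C(B)$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under $u\mapsto-u$, so an upper bound for $u$ suffices. By Theorem \ref{MT}, $\nu(t)\le C(B)e^{-t}$. Let $t\ge0$ be so large that $\nu(t)\le\eta(1)$, and let $0<\ell\le1$. Put $\phi(a)=\ell g((a-t)/\ell)$ and $x=\phi(u)$. By (\ref{KL}),
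\[
0\le\phi^{[1]}\le\min(2,1/|s|)\le CL .
\]
Lemma \ref{flux} gives $\|\nabla x\|_2^2\le C\langle E'(u),x\rangle\le CB\|x\|_2$, while (\ref{FKr}) gives $\|x\|_2^2\le\nu(t)\|\nabla x\|_2^2$. Therefore
\[
\ell^2\nu(t+\ell)\le\|x\|_2^2\le C_1\nu(t)^2,
\]
with $C_1$ depending only on $B$. Choose $t_0=t_0(B)\ge0$ so that $\nu(t_0)\le\min(\eta(1),1/(16C_1))$. The numbers $\nu_i=\nu(t_0+1-2^{-i})$ satisfy $\nu_{i+1}\le4^{i+1}C_1\nu_i^2$. By induction $\nu_i\le4^{-i}\nu_0$. So $\nu(t_0+1)=0$, and $u\le t_0+1$ because $\tau_0$ is faithful.
\end{proof}

By an \emph{elliptic expression} we mean a map
\[
\D(u)=T_A(\triangle u)+Q(u),\qquad Q(u)=\sum_{i,j}T_{H_{ij}}(D_iu,D_ju),
\]
with selfadjoint values, where the $H_{ij}$ are smooth and $A$ is a smooth, even, positive function of $s$. By (\ref{grad}), $E'$ is an example.

\begin{lemma}\label{H2}
Let $\D$ be an elliptic expression. If $u\in\Hs$ satisfies $\|u\|+E(u)\le B$ and $\langle\D(u),\triangle u\rangle\le B\|\triangle u\|_2$, then $\|u\|_{H^2}\le C(B,\D)$.
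\end{lemma}

\begin{proof}
On $[-2B,2B]$ the functions $K$ and $A$ have a positive lower bound $c$. In particular $\|\nabla u\|_2$ is bounded. By (\ref{holder}) and Lemma \ref{lady},
\[
c\|\triangle u\|_2\le B+\|Q(u)\|_2\le B+C\sum_j\|D_ju\|_4^2\le B+C'\ve\|\triangle u\|_2+C'C_\ve .
\]
Take $\ve=c/(2C')$.
\end{proof}

\begin{lemma}\label{smooth}
Let $\D$ be an elliptic expression. Suppose that $u\in\Hs$ solves $\D(u)=c+T_\phi(\kappa)$, where $c$ is a scalar, $\phi$ is smooth and $\kappa\in\Ats$. Then $u\in\Ats$.
\end{lemma}

\begin{proof}
Suppose that $u\in H^r$ for an integer $r\ge2$. Apply $T_{1/A}$ to the equation, and then $r-1$ derivations. This expresses each derivative of $\triangle u$ of order $r-1$ as a sum of terms $T_\chi(x_1,\dots,x_n)$. Each entry is either smooth or a derivative of $u$ of order at most $r$, and these orders add up to at most $r+1$. So at most one entry has order $r$, and the others lie in every $L^p$ with $p<\infty$.

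By (\ref{holder}) the terms lie in $L^{3/2}$, which is contained in $H^{-1/2}$ by (\ref{sob}) and duality. Hence $u\in H^{r+1/2}$, and its derivatives of order $r$ lie in $L^3$. The same terms then lie in $L^2$, so $u\in H^{r+1}$. The lemma follows by induction.
\end{proof}

\subsection{Minimization}

Fix $\kappa=\kappa^*\in\Ats$ and put $y(u)=\tau_0(\kappa e^u)$. Let $I\subset\R$ be an open interval and $\Phi$ a real $C^1$ function on $\R\times I$. For $u\in\Hs$ define
\[
J(u)=E(u)+\Phi\big(\tau_0(u),y(u)\big)
\]
if $y(u)\in I$, and $J(u)=+\infty$ otherwise. Where $J$ is finite, its gradient is
\[
J'(u)=E'(u)+\del_1\Phi+(\del_2\Phi)\,W_u(\kappa).
\]

\begin{lemma}\label{exist}
Suppose that $J(u_0)<\Lambda<\infty$ for some $u_0$. Suppose also that, on $\Sigma=\{J\le\Lambda\}$, the triple $(E(u),\tau_0(u),y(u))$ stays in a compact subset of $\R^2\times I$. Then there is a selfadjoint $u\in\Ats$ with $J(u)\le J(u_0)$ and $J'(u)=0$.
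\end{lemma}

\begin{proof}
For the $H^{7/4}$ norm, $\Sigma$ is closed in $\Hs$ and $J$ is continuous on the open set where it is finite. By the last assertion of Theorem \ref{MT}, there is $B$ such that
\begin{equation}\label{lower}
E(u)+|\tau_0(u)|\le B,\qquad\|J'(u)-E'(u)\|_2\le B\qquad(u\in\Sigma).
\end{equation}
Choose $M$ larger than $\|u_0\|$ and than the constant $C(B)$ of Lemma \ref{sup}. Let $X=\{u\in\Hs:\|u\|\le M\}$, and let $X_N$ be the compact set $X\cap\operatorname{ran}\Pi_N$. The Fej\'er means of an element of $X$ lie in the sets $X_N$ and converge to it in $H^2$. So for large $N$ the functional $J$ has a minimizer $u_N\in\Sigma$ on $X_N$, and $J(u_N)\to\inf_XJ$.

The heat semigroup preserves $X_N$. Differentiating $J(P_tu_N)$ at $t=0$ gives $\langle J'(u_N),\triangle u_N\rangle\le0$. By (\ref{lower}) and Lemma \ref{H2}, the $u_N$ are bounded in $H^2$. A subsequence converges in $H^{7/4}$ to some $u\in X\cap\Sigma$, and $u$ minimizes $J$ on $X$.

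Let $\phi$ be smooth and nondecreasing with $\phi(0)=0$. For small $\ve>0$ the map $a\mapsto a-\ve\phi(a)$ sends $[-M,M]$ into itself. Hence $u-\ve\phi(u)\in X$, and $\langle J'(u),\phi(u)\rangle\le0$. By (\ref{lower}) and Lemma \ref{sup}, $\|u\|<M$. Thus $u$ is an interior point of $X$, and $J'(u)=0$. It is smooth by Lemma \ref{smooth}.
\end{proof}

\section{Prescribing the scalar curvature}

\subsection{The necessary conditions}

Let $k$ be a Weyl factor. If $k$ is a scalar, then $S(k)=0$. Otherwise the measure $\sigma$ is nonzero. Lemma \ref{flux}, with $\phi=1$ and with $\phi(a)=e^{-a}$, gives
\begin{equation}\label{nec}
\tau_0\big(e^uS(k)\big)=0,\qquad\tau_0\big(S(k)\big)=\int L\,\frac{e^{-a}-e^{-b}}{a-b}\,d\sigma<0 .
\end{equation}
The first identity is the Gauss--Bonnet theorem of \cite{CT,FK}. If $S(k)\le0$, it would force $S(k)=0$, contrary to the second. So $\tau_0(S(k))<0<\max\operatorname{Sp}S(k)$.

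\subsection{The construction of the Weyl factor}

Conversely, let $\kappa=\kappa^*\in\Ats$ satisfy $\tau_0(\kappa)<0<\max\operatorname{Sp}(\kappa)$. The function $r\mapsto\tau_0(\kappa e^{r\kappa})$ is negative at $0$ and tends to $+\infty$ with $r$. If $r$ is a zero of it, then $u_0=r(\kappa-\tau_0(\kappa))$ satisfies $y(u_0)=\tau_0(u_0)=0$. Apply Lemma \ref{exist} to
\[
J_n(u)=E(u)+\tau_0(u)^2+n\,y(u)^2,\qquad n\ge1 .
\]
We obtain smooth $u_n$ and real numbers $\lambda_n$ with
\begin{equation}\label{pen}
J_n(u_n)\le E(u_0),\qquad E'(u_n)+2\tau_0(u_n)=\lambda_nW_{u_n}(\kappa).
\end{equation}
So $E(u_n)$ and $\tau_0(u_n)$ are bounded, and $y(u_n)\to0$. By Theorem \ref{MT}, the norms $\|e^{\pm u_n}\|_2$ are bounded as well.

To bound $\lambda_n$, pair the equation with $\phi(u_n)$, where $\phi(a)=(e^a+\ve)^{-1}$. Since $0\le1-e^a\phi(a)\le\ve e^{-a}$, we have
\[
\langle W_{u_n}(\kappa),\phi(u_n)\rangle=\tau_0\big(\kappa e^{u_n}\phi(u_n)\big)\le\tau_0(\kappa)+\ve\|\kappa\|\,\tau_0(e^{-u_n}).
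\]
Fix $\ve>0$ so small that the right side is at most $\frac12\tau_0(\kappa)<0$ for all $n$. The functions $\phi$ and $\phi'$ are bounded. By Lemma \ref{flux} and (\ref{KL}),
\[
|\langle E'(u_n),\phi(u_n)\rangle|\le C\sup|\phi'|\,E(u_n).
\]
It follows that $\lambda_n$ is bounded. By (\ref{pen}), so is $\|E'(u_n)\|_2$.

Lemmas \ref{sup} and \ref{H2} now bound $u_n$ in $H^2$. Along a subsequence, $\lambda_n\to\lambda$, and $u_n\to u$ weakly in $H^2$ and strongly in $H^{7/4}$. Then $u_n\to u$ in operator norm and $D_ju_n\to D_ju$ in $L^4$. By (\ref{grad}), $E'(u_n)\to E'(u)$ weakly in $L^2$. Therefore
\[
E'(u)+2\tau_0(u)=\lambda W_u(\kappa),\qquad y(u)=0 .
\]
Lemma \ref{smooth} shows that $u$ is smooth, and taking the trace gives $\tau_0(u)=0$. As $W_u$ is injective, $k=e^{-u/2}$ satisfies $S(k)=\lambda\kappa$.

Since $y(u)=0$ and $\tau_0(\kappa)\ne0$, the element $u$ is not a scalar. So (\ref{nec}) gives $\lambda\tau_0(\kappa)<0$, that is, $\lambda>0$. Finally $S(ck)=c^2S(k)$ for scalars $c>0$, and hence $S(\lambda^{-1/2}k)=\kappa$. We have proved our main result.

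\begin{theorem}\label{KWthm}
Let $\theta$ be irrational and let $\tau$ lie in the upper half plane. A selfadjoint element $\kappa\in\Ats$ is the scalar curvature $S(k)$ of a positive invertible $k\in\Ats$ if and only if
\[
\kappa=0\qquad\text{or}\qquad\tau_0(\kappa)<0<\max\operatorname{Sp}(\kappa).
\]
\end{theorem}

In particular, the set of scalar curvatures does not depend on the complex structure. As an example, take the Harper element $x=U+U^*+V+V^*$, whose spectrum is symmetric. Then $x-t$ is a scalar curvature exactly when $0<t<\|x\|$.

On the ordinary torus, any function that changes sign can be made to satisfy (\ref{classical}) by a diffeomorphism. On $\At$ the obstruction $\tau_0(\kappa)<0$ cannot be removed in this way, since every automorphism preserves the trace.

\section{Prescribing the Riemann--Roch density}

We now prescribe the densities $\mathcal R^\gamma$ and $\K_0$, and the gradient $E'(u)$, which is called the modular Gaussian curvature in \cite{LM2}. On an ordinary torus these are linear problems. Here they are quasilinear, and we use degree theory. Put
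\[
m=2\quad\text{for }\D=\mathcal R^\gamma,\qquad m=1\quad\text{for }\D=\K_0\text{ or }\D=E' .
\]

\begin{lemma}\label{densflux}
Each of these three maps $\D$ is an elliptic expression in $u$. For smooth $u$ one has $\tau_0(\D(u))=0$, and
\[
\langle\D(u),\phi(u)\rangle\ge m\,\langle E'(u),\phi(u)\rangle
\]
for all smooth nondecreasing $\phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{flux}, $\K_0=T_v(E'(u))$ with $v(s)=s/(2\sinh(s/2))$. Since $v(0)=1$, the operator $T_v$ fixes $\phi(u)$. This settles the cases $\K_0$ and $E'$.

By Lemma \ref{formula}, (\ref{fermi}) and (\ref{psi}),
\[
k\K_0k^{-1}-\K_1=\del^*\int_\R\big(1-f_\mu(u)\big)\,\del f_\mu(u)\,d\mu=\del^*T_w(\del u),\qquad
w(s)=\frac12\Big(1-\frac{\psi(s)}s\Big).
\]
Hence $\mathcal R^\gamma=\K_0-k\K_0k^{-1}+\del^*T_w(\del u)$ is an elliptic expression, with
\[
A=(1-e^{-s/2})\,vK+w=\frac12\Big(1-\frac{\psi(s)}s\tanh\frac s4\Big)>0 .
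\]
This is one half of the function $R_1^\gamma$ of \cite{KM}, as it should be, since $\log k=-u/2$. Because $k$ commutes with $\phi(u)$, we also get
\[
\langle\mathcal R^\gamma,\phi(u)\rangle=\langle T_{w\phi^{[1]}}\del u,\del u\rangle .
\]
Taking $\phi=1$ shows that the trace vanishes. A direct calculation gives
\[
w(s)-2L(s)=\frac{\psi(s)}{s(e^s-1)}\ge0 .
\]
So the pairing is at least $2\langle T_{L\phi^{[1]}}\del u,\del u\rangle$. The function $L\phi^{[1]}$ is real and symmetric, so $T_{L\phi^{[1]}}$ preserves selfadjoint elements. On expanding $\del u=-iD_1u-D_2u$, the mixed terms therefore cancel. What remains is $2\int L\phi^{[1]}d\sigma$, and Lemma \ref{flux} applies.
\end{proof}

\begin{theorem}\label{density}
Let $\kappa\in\Ats$ be selfadjoint with $\tau_0(\kappa)=0$. If $\tau_0(|\kappa|)<2$, then $\kappa$ is the Riemann--Roch density $\mathcal R^\gamma$ of a Weyl factor. If $\tau_0(|\kappa|)<1$, then each of the equations $\K_0=\kappa$ and $E'(u)=\kappa$ also has a smooth solution.
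\end{theorem}

\begin{proof}
Choose $\vartheta<1$ with $\tau_0(|\kappa|)<m\vartheta$, and put $v=2\kappa/(m\vartheta)$. For every projection $p$ we have $|\tau_0(vp)|\le\frac12\tau_0(|v|)<1$. By Lemma \ref{proj}, both $v$ and $-v$ satisfy the hypothesis of Lemma \ref{relax}. Apply that lemma to $(v,x)$ if $\tau_0(x)\le\frac12$, and to $(-v,1-x)$ otherwise. Since $\tau_0(v)=0$, its conclusion holds for all $x\in H^1$ with $0\le x\le1$. Take $x=f_\mu(u)$ and integrate over $\mu$. As $\tau_0(vx)=\tau_0(v(x-f_\mu(0)))$, formula (\ref{fermi}) gives
\begin{equation}\label{coercive}
\tau_0(\kappa u)\le m\vartheta E(u)+C .
\end{equation}

Let $Y$ be the space of selfadjoint elements of $H^{7/4}$ with trace zero. Let $\triangle^{-1}$ be the inverse of $\triangle$ on elements of trace zero, extended by zero on the scalars. For $0\le t\le1$ define
\[
\Psi_t(u)=\triangle^{-1}T_{1/A}\big(t\kappa-Q(u)\big).
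\]
By (\ref{sob}) and (\ref{holder}), this is a continuous map $[0,1]\times Y\to Y$ that sends bounded sets to bounded sets of $H^2$. It is therefore compact. A fixed point solves $\D(u)=t\kappa+c$ for a scalar $c$. It is smooth by Lemma \ref{smooth}, and taking the trace gives $c=0$.

For a fixed point, (\ref{KL}) and Lemmas \ref{flux} and \ref{densflux} give
\[
mE(u)\le m\langle E'(u),u\rangle\le t\,\tau_0(\kappa u).
\]
With (\ref{coercive}), this bounds $E(u)$ independently of $t$. Lemma \ref{densflux} also gives $\langle E'(u),\phi(u)\rangle\le\|\kappa\|_2\|\phi(u)\|_2$ for nondecreasing $\phi$. So Lemmas \ref{sup} and \ref{H2} bound all fixed points in $H^2$.

For $t=0$ the same inequality gives $E(u)=0$, so the only fixed point is $u=0$. Its index is one, because $\|\Psi_0(u)\|_Y=O(\|u\|_Y^2)$. By homotopy invariance of the Leray--Schauder degree, $\Psi_1$ has a fixed point.
\end{proof}

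The bounds on $\tau_0(|\kappa|)$ are sufficient conditions only. We do not know whether they can be dropped.

\section{Nontrivial bundles}

Let $\mathcal E$ be a Heisenberg module over $\Ats$, such as $\mathcal S(\R)$, with its standard connection of constant curvature \cite{C}. As for the trivial bundle, we use an anti-unitary equivalence to let the algebra act on the left. Let $\del_{\mathcal E}$ be the Dolbeault operator, scaled like $\del$. Write $r$ for the rank of $\mathcal E$ and $d$ for the index of $\del_{\mathcal E}$.

Lesch and Moscovici \cite[Theorem 2.12]{LM} showed that twisting by $\mathcal E$ adds a constant to the curvature density. In our normalization,
\[
\Tr\big(a\,e^{-tk\del_{\mathcal E}^*\del_{\mathcal E}k}\big)=r\,t^{-1}\tau_0(a\rho)+r\,\tau_0\big(a(\K_0+c)\big)+O(t),\qquad c=\frac d{2r}.
\]
The value of $c$ can be read off at $k=1$, where the operator is a sum of $|d|$ harmonic oscillators and its heat trace has constant term $d/2$. The scalar curvature of $\mathcal E$ is thus
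\[
k(\K_0+c)k=S(k)+ck^2 .
\]
The slope $d/r$ plays the part that the Euler characteristic plays for surfaces.

\begin{theorem}\label{bundle}
Let $c\ne0$ be real and let $\kappa\in\Ats$ be selfadjoint. Consider the equation $S(k)+ck^2=\kappa$ for a Weyl factor $k$.
\begin{enumerate}
\item[(i)] If $0<c<\alpha_\theta$, it is solvable if and only if $\max\operatorname{Sp}(\kappa)>0$.
\item[(ii)] If $c<0$, then $\tau_0(\kappa)<0$ is necessary. It is solvable for every negative invertible $\kappa$, and, when $c>-\alpha_\theta$, for every nonzero $\kappa\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{flux}, the equation is equivalent to
\begin{equation}\label{KWc}
E'(u)+c=W_u(\kappa).
\end{equation}
Taking the trace gives $\tau_0(\kappa e^u)=c$, which proves necessity in (i). For $c<0$, (\ref{nec}) gives $\tau_0(\kappa)\le c\,\tau_0(k^2)<0$.

For existence, let $I=\{y:y/c>0\}$ and
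\[
J(u)=E(u)+\tau_0(u)^2-Z(u),\qquad Z(u)=c\Big(\log\frac{y(u)}c-\tau_0(u)\Big).
\]
This is finite at a large positive multiple of $\kappa$ in case (i), and at $u=0$ in case (ii). We claim that $Z\le\vartheta E+C$ for some $\vartheta<1$.

In case (i), this follows from $y(u)\le\|\kappa\|\tau_0(e^u)$ and Theorem \ref{MT}. If $c<0$ and $\kappa$ is negative and invertible, Jensen's inequality gives $|y(u)|\ge\|\kappa^{-1}\|^{-1}e^{\tau_0(u)}$, so $Z\le C$. If $-\alpha_\theta<c<0$ and $\kappa\le0$ is nonzero, the Cauchy--Schwarz inequality for the positive functional $x\mapsto-\tau_0(\kappa x)$ gives
\[
\tau_0(\kappa)^2\le|y(u)|\,\|\kappa\|\,\tau_0(e^{-u}).
\]
Then $Z\le|c|(\log\tau_0(e^{-u})+\tau_0(u))+C$, and the claim follows from Theorem \ref{MT} applied to $-u$.

By the claim, $E$ and $\tau_0(u)$ are bounded on each sublevel set of $J$. So $Z$ is bounded there from both sides, and $y(u)$ stays in a compact subset of $I$. Lemma \ref{exist} gives a smooth $u$ with
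\[
E'(u)+2\tau_0(u)+c=\frac c{y(u)}\,W_u(\kappa).
\]
Taking the trace shows that $\tau_0(u)=0$. Hence $u+\log(c/y(u))$ solves (\ref{KWc}).
\end{proof}

Part (i) describes all scalar curvatures of every Heisenberg module with $0<d/r<1/\max(\theta,1-\theta)$. For $c>\alpha_\theta$ and positive invertible $\kappa$, Theorem \ref{MT} shows that $J$ is unbounded below, so minimization cannot reach larger slopes. We leave open the case $c\ge\alpha_\theta$, as well as the endpoint $\alpha=\alpha_\theta$ of Theorem \ref{MT}.

\end{document}
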